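\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Syl}{\operatorname{Syl}}

\title{Generic Gaussian ideals of several polynomials and their powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The coefficients of a product of generic polynomials in one variable generate an ideal $J$, the generic Gaussian ideal. We give an irredundant primary decomposition of every power of $J$, for any number of factors and over any domain. Over a Gorenstein ring the components of $J$ are Gorenstein ideals; the case of three factors answers a question of Corso, Vasconcelos and Villarreal. The Hilbert functions of these components are given by mixed Eulerian numbers. We also decide which products of contents of subproducts lie in a given power of $J$, and we find determinantal generators for the ideal of binary forms with a common factor.

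\medskip
\noindent{\it 2020 Math. Subj. Class.:} Primary 13H10; Secondary 13A15, 13D40, 13P15
\end{abstract}

\section{Introduction}

For a polynomial $f\in R[t]$ over a nonzero commutative ring $R$, write $c(f)$ for its {\em content}, the ideal generated by its coefficients. The {\em Gaussian ideal} of $f_1,\dots,f_r$ is $c(f_1\cdots f_r)$. It lies in $c(f_1)\cdots c(f_r)$, and the basic tool for going in the other direction is the Dedekind--Mertens formula (see \cite{No}): if $\deg f\le m$, then
\[
c(fg)\,c(g)^m=c(f)\,c(g)^{m+1}.
\]
Applying it $e\geq 1$ times gives
\begin{equation}\label{DM}
c(f)^e\,c(g)^{m+e}\subseteq c(fg)^e .
\end{equation}
If $\deg f_i\le d_i$, induction on $r$ then gives (compare \cite{LQ})
\begin{equation}\label{DMr}
\prod_{i=1}^r c(f_i)^{e+d_{i+1}+\cdots+d_r}\subseteq c(f_1\cdots f_r)^e .
\end{equation}

Corso, Vasconcelos and Villarreal \cite{CVV} examined generic polynomials $f,g$ of degrees $m,n$. They showed that the Dedekind--Mertens exponent is sharp, and that
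\[
c(fg)=c(f)\cap c(g)\cap\big[c(fg)+c(f)^{n+1}+c(g)^{m+1}\big].
\]
They recognized the last component as a specialization of a Gorenstein ideal of Huneke and Ulrich \cite{HU}. For three polynomials they gave a decomposition with seven components, and they left open whether the last one, $L(f,g,h)$, is Gorenstein, as their experiments indicated. Bruns and Guerrieri \cite{BG} later computed an initial ideal of $c(fg)$. Other refinements replace the degree by a number of generators \cite{HH,CHH}, or replace $c(f)c(g)$ by a Ferrers ideal \cite{CNPY}. We know of no later work on the question about $L(f,g,h)$.

The purpose of this paper is to treat any number of polynomials and all powers of their Gaussian ideal. Fix positive integers $d_1,\dots,d_r$ and sets of indeterminates $X_i=\{x_{i0},\dots,x_{id_i}\}$, and put
\[
S=R[X_1,\dots,X_r],\qquad f_i=\sum_{j=0}^{d_i}x_{ij}t^j,\qquad J=c(f_1\cdots f_r).
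\]
The ring $S$ is $\Z^r$-graded, with $X_i$ in the $i$th unit degree, and degrees are compared coordinatewise. For $T\subseteq[r]=\{1,\dots,r\}$ let $f_T=\prod_{i\in T}f_i$ and $d_T=\sum_{i\in T}d_i$, and let $D=d_{[r]}$. For a nonempty $W\subseteq[r]$ and $e\ge1$ define
\begin{equation}\label{defL}
L(W,e)=\sum_{\emptyset\ne T\subseteq W}c(f_T)^{\,d_W-d_T+e}.
\end{equation}
For $r=3$, the ideal $L([3],1)$ is $L(f,g,h)$. Our main result, Theorem~\ref{main}, states that
\[
J^e=\bigcap_{\emptyset\neq W\subseteq [r]}L(W,e)
\]
over every ring. This is an irredundant primary decomposition if $R$ is a domain, and every $L(W,1)$ is a Gorenstein ideal if $R$ is Gorenstein.

The proof works in one degree $a\in\N^r$ at a time, and attaches to $a$ the intervals $[a_i,a_i+d_i]$. If two of them meet, the corresponding polynomials can be replaced by their product, which lowers $r$. If no two meet, the degree $a$ is so spread out that (\ref{DMr}) settles the matter.

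The paper is arranged as follows. Section~2 contains what we need about two polynomials. In Section~3 we prove the Gorenstein property over a field (Theorem~\ref{gor}), and in Section~4 the primary decomposition. In Section~5 we list all inclusions
\[
c(f_{T_1})\cdots c(f_{T_\ell})\subseteq J^e
\]
(Theorem~\ref{formulas}); this extends the sharpness results of \cite{CVV}. There we also extend the determinantal equations of \cite{CMSS} to forms of unequal degrees and to common factors of any degree. In Section~6 we compute the Hilbert function of $S/L([r],1)$ over a field, and show that its length is
\[
(D+1)^{r-1}\,\frac{D!}{d_1!\cdots d_r!}.
\]

\section{Symmetric polynomials and resultants}

In this section and the next, $R=k$ is an algebraically closed field.

For $a\in\N^r$ take indeterminates $z_{is}$, $1\le s\le a_i$, and set
\[
\Phi_a(z)=\prod_{i,s}f_i(z_{is})\in S_a[z].
\]
Let $\Lambda(a;d)$ be the space of polynomials in $z$ that are symmetric in each group $z_{i1},\dots,z_{ia_i}$ and have degree at most $d_i$ in each $z_{is}$. Its dimension is $\prod_i\binom{a_i+d_i}{a_i}$. By the fundamental theorem on symmetric polynomials, it consists of the polynomials that have, for each $i$, degree at most $d_i$ in the coefficients of
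\begin{equation}\label{gi}
g_i=\prod_{s=1}^{a_i}(t-z_{is}).
\end{equation}

The following lemma, in which $d_i=0$ is allowed, is a form of Hermite reciprocity (see \cite{RS}). Descriptions of dual spaces by vanishing on diagonals, as in (b), are familiar from \cite{FS}.

\begin{lem}\label{dual}
\begin{itemize}
\item[\rm(a)] The map $\varphi\mapsto\varphi(\Phi_a)$ is an isomorphism from the dual space $S_a^*$ onto $\Lambda(a;d)$. In particular, the values of $\Phi_a$ at points with coordinates in $k$ span $S_a$.
\item[\rm(b)] Suppose $a_i\ge e$ for all $i\in T$. Then $\varphi$ kills $(c(f_T)^e)_a$ if and only if $\varphi(\Phi_a)$ vanishes whenever the $g_i$, $i\in T$, have a common factor of degree $e$.
\item[\rm(c)] As $(G_1,\dots,G_r)$ runs through a Zariski dense set of tuples of monic polynomials of degrees $d_1,\dots,d_r$, the products $\prod_{i,s}G_i(z_{is})$ span $\Lambda(a;d)$.
\end{itemize}
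\end{lem}

\begin{proof}
(a) The coefficients in $\Phi_a$ of the monomials of $S_a$ are the products of monomial symmetric polynomials, which form a basis of $\Lambda(a;d)$.

(b) The ideal $c(f_T)$ is generated by the values $f_T(u)$, $u\in k$. So $(c(f_T)^e)_a$ is spanned by the products of $f_T(u_1)\cdots f_T(u_e)$ with the values of $\Phi_b$, where $b$ is the complementary degree. These products are the values of $\Phi_a$ at the points described.

(c) The given product corresponds to the functional that evaluates a form at $f_i=G_i$. No nonzero element of $S_a$ is killed by all these functionals, so they span $S_a^*$.
\end{proof}

Now let $f,g$ be generic polynomials of degrees $m,n\geq1$, and let $B$ be the bigraded polynomial ring in their coefficients. Let $C$ be the polynomial ring in the coefficients of a generic polynomial $h$ of degree $m+n$, and let $C_+$ be its irrelevant ideal. The substitution $h\mapsto fg$ makes each
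\[
M_\delta=\bigoplus_{a-b=\delta}B_{(a,b)}
\]
a graded $C$-module. For $a,b\ge0$ with $-m\le a-b\le n$ put
\[
\mu(a,b)=\binom{m+a-b}{a}\binom{n+b-a}{b}.
\]
This number is zero unless $a\le n$ and $b\le m$, and $\mu(n,m)=1$.

The next proposition amounts to the Cohen--Macaulayness and the duality of certain rank one modules over a Segre product, which are known (see \cite{BG}). We give a direct proof in the form we need.

\begin{prop}\label{two}
Let $-m\le\delta\le n$.
\begin{itemize}
\item[\rm(a)] The $C$-module $M_\delta$ has a homogeneous basis $(\varepsilon_\alpha)$, with $\mu(a,b)$ elements in each degree $(a,b)\ge0$ such that $a-b=\delta$.
\item[\rm(b)] Fix such a basis of $M_{n-m}$, and let $\tau\colon M_{n-m}\to C$ be the coordinate function of its element of degree $(n,m)$. There are homogeneous $\varepsilon_\alpha^*\in M_{n-m-\delta}$ such that $\tau(\varepsilon_\beta\varepsilon_\alpha^*)$ is $1$ for $\beta=\alpha$ and $0$ otherwise.
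\end{itemize}
\end{prop}

\begin{proof}
(a) Put $\bar B=B/c(fg)$. Then $M_\delta/C_+M_\delta=\bigoplus_{a-b=\delta}\bar B_{(a,b)}$. Call the two groups of variables $z=(z_1,\dots,z_a)$ and $w=(w_1,\dots,w_b)$, and let
\[
\rho(z;w)=\prod_{s,u}(z_s-w_u)
\]
be the resultant. By Lemma~\ref{dual}, $\bar B_{(a,b)}^*$ is the space of multiples of $\rho$ in $\Lambda((a,b);(m,n))$. This includes the case $ab=0$, where $\rho=1$.

Now $\rho$ has degree $b$ in each $z_s$ and degree $a$ in each $w_u$. If $b>m$ then $a=b+\delta>0$, so the space is zero; the same holds if $a>n$. In the remaining cases
\begin{equation}\label{res}
\bar B_{(a,b)}^*=\rho(z;w)\cdot\Lambda\big((a,b);(m-b,n-a)\big).
\end{equation}
Thus $\dim\bar B_{(a,b)}=\mu(a,b)$ in all cases, and $M_\delta$ is generated by
\[
\sum_b\binom{m+\delta}{m-b}\binom{n-\delta}{b}=\binom{m+n}{m}
\]
homogeneous elements. Its Hilbert polynomial $\binom{b+\delta+m}{m}\binom{b+n}{n}$ has leading term $b^{m+n}/(m!\,n!)$, so its rank over $C$ is also $\binom{m+n}{m}$. Hence the generators form a basis.

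(b) Part (a) applies to $M_{n-m-\delta}$ as well. By homogeneity it suffices to show that the pairing $M_\delta\times M_{n-m-\delta}\to C$ given by $\tau$ is perfect modulo $C_+$. There it breaks up into the pairings
\[
\bar B_{(a,b)}\times\bar B_{(n-a,m-b)}\to k,
\]
whose factors have equal dimensions. By (\ref{res}), the functional induced by $\tau$ on $\bar B_{(n,m)}$ is a nonzero multiple of the resultant. Pairing with the value $\Phi_{(n-a,m-b)}(z',w')$ therefore gives, up to this constant, the functional
\[
\rho(z,z';w,w')=\rho(z;w)\,\rho(z;w')\,\rho(z';w)\,\rho(z';w')
\]
on $\bar B_{(a,b)}$. Let $(z',w')$ run through the points with $\rho(z';w')\neq0$. By Lemma~\ref{dual}(c), the products $\rho(z;w')\rho(z';w)$ span $\Lambda((a,b);(m-b,n-a))$. So these functionals span the space (\ref{res}), and the pairing is perfect.
\end{proof}

\section{Gorenstein components}

We say that $a\in\Z^r$ {\em joins} two distinct indices $i$ and $j$ if the intervals $[a_i,a_i+d_i]$ and $[a_j,a_j+d_j]$ meet, that is, if $-d_i\le a_i-a_j\le d_j$.\footnote{The opposite case, of pairwise disjoint intervals, is the one in which Eisenbud and Schreyer \cite{ES} obtain supernatural bundles from the multiplication of binary forms.} We describe the following construction for the indices $1,2$. It applies equally to any other pair.

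Let $S'=k[h_0,\dots,h_{d_1+d_2},X_3,\dots,X_r]$ be the ring attached to the $r-1$ generic polynomials $h,f_3,\dots,f_r$, and map it to $S$ by $h\mapsto f_1f_2$. Subsets of this list of polynomials correspond to the subsets of $[r]$ that do not {\em separate} $1$ and $2$, meaning that they contain both or neither. For such a set $W$, let $L'(W,e)\subseteq S'$ be the ideal (\ref{defL}) formed in $S'$. Then $L'(W,e)S$ is the sum of those terms of $L(W,e)$ in which $T$ does not separate $1$ and $2$.

Use Proposition~\ref{two} with $(m,n)=(d_1,d_2)$. If $a$ joins $1$ and $2$ and $\delta=a_1-a_2$, then $S_a$ is a graded piece of
\[
S^{\delta}=M_\delta\otimes_k k[X_3,\dots,X_r],
\]
which is a free $S'$-module with basis $(\varepsilon_\alpha)$. For a graded ideal $I\subseteq S'$ we have $IS\cap S^\delta=\bigoplus_\alpha I\varepsilon_\alpha$. So in degree $a$, extension from $S'$ to $S$ commutes with finite intersections of graded ideals, and
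\begin{equation}\label{rec}
\dim(S/IS)_a=\sum_{\substack{p,q\ge0\\ p-q=\delta}}\mu(p,q)\,\dim(S'/I)_{(a_1-p,\,a_3,\dots,a_r)} .
\end{equation}
The map $\tau$ extends to an $S'$-linear map $S^{d_2-d_1}\to S'$. It sends degree $b$ to degree $(b_1-d_2,b_3,\dots,b_r)$.

\begin{thm}\label{gor}
Let $L=L([r],1)$ and $\omega=(D-d_1,\dots,D-d_r)$.
\begin{itemize}
\item[\rm(a)] $S/L$ is an Artinian Gorenstein algebra with socle in degree $\omega$.
\item[\rm(b)] If $a$ joins $1$ and $2$, then $L_a=(L'S)_a$, where $L'=L'([r],1)$.
\end{itemize}
\end{thm}

\begin{proof}
Since $c(f_i)^{D-d_i+1}\subseteq L$, we have $(S/L)_a=0$ unless $0\le a\le\omega$. For (a) it is enough to prove that $\dim(S/L)_\omega=1$ and that
\begin{quote}
$(*)$\quad for each $u\in S_a\setminus L$ there is $v\in S_{\omega-a}$ with $uv\notin L$.
\end{quote}
We use induction on $r$. For $r=1$ we have $S/L=k$. Let $r\ge2$, so that these statements hold for $S'/L'$, with socle degree $\omega'=(D-d_1-d_2,\omega_3,\dots,\omega_r)$.

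{\em Step 1: $L_\omega=(L'S)_\omega$.} Let $T$ separate $1$ and $2$, say $1\in T$ and $2\notin T$. Put $e=D-d_T-d_2+1$, so that $1\le e\le\omega_2$. The term of $L$ indexed by $T$ is $c(f_T)^{d_2+e}$, and its generators do not involve $X_2$. Its elements of degree $\omega$ therefore lie in $c(f_T)^{d_2+e}c(f_2)^{e}$. By (\ref{DM}) this ideal is contained in $c(f_Tf_2)^e$, which is the term of $L'S$ indexed by $T\cup\{2\}$.

{\em Step 2: $\dim(S/L)_\omega=1$.} The degree $\omega$ joins $1$ and $2$, with $\delta=d_2-d_1$. Apply (\ref{rec}) with $I=L'$. Only terms with $p\le d_2$ occur, and those with $p<d_2$ vanish because then $\omega_1-p>\omega'_1$. The remaining term is $\mu(d_2,d_1)\dim(S'/L')_{\omega'}=1$. Now use Step~1.

{\em Step 3: degrees $a$ that join $1$ and $2$.} Let $u\in S_a\setminus L'S$, and write $u=\sum u_\alpha\varepsilon_\alpha$ with homogeneous $u_\alpha\in S'$. Some $u_\alpha$ is not in $L'$. By induction there is a homogeneous $v'\in S'$ with $u_\alpha v'\in S'_{\omega'}\setminus L'$. Put $v=v'\varepsilon_\alpha^*$. Then $uv$ is a homogeneous element of $S^{d_2-d_1}$, and
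\[
\tau(uv)=u_\alpha v'\in S'_{\omega'}\setminus L'.
\]
Hence $uv$ has degree $\omega$ and is not in $L'S$. By Step~1, $uv\notin L$, and in particular $u\notin L$. Since $L'S\subseteq L$, this proves (b), and it proves $(*)$ in degree $a$.

{\em Step 4: all degrees.} If $(S/L)_a\ne0$, the intervals $[a_i,a_i+d_i]$ lie in $[0,D]$. Counted with multiplicity they contain $D+r>D+1$ integers, so two of them meet. Step~3, applied to that pair of indices, proves $(*)$.
\end{proof}

The ideals with $e>1$ are obtained by adding one more polynomial.

\begin{cor}\label{level}
Let $L=L([r],e)$, $N=D+e-1$ and $\omega=(N-d_1,\dots,N-d_r)$.
\begin{itemize}
\item[\rm(a)] The socle of $S/L$ is $(S/L)_\omega$, and it has dimension $\binom ND$. More precisely, $(*)$ holds for this $L$ and $\omega$.
\item[\rm(b)] If $a$ joins $1$ and $2$, then $L_a=(L'([r],e)S)_a$.
\item[\rm(c)] $(S/L)_a\ne0$ if and only if $0\le a\le\omega$.
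\item[\rm(d)] The numbers $\dim(S/L)_a$ do not depend on $k$.
\end{itemize}
\end{cor}

\begin{proof}
First let $e=1$. Parts (a) and (b) are Theorem~\ref{gor}. Part (d) follows by induction on $r$ from (b), Step~4 and (\ref{rec}).

Let $e\ge2$. Adjoin a generic polynomial $f_0$ of degree $e-1$, with set of coefficients $X_0$. Let $S^+/L^+$ be the Gorenstein algebra attached to $f_0,\dots,f_r$. Its socle degree is $(D,\omega)$. The terms of $L^+$ that do not involve $f_0$ are exactly the terms of $L$, so $S/L$ is the part of $S^+/L^+$ of degree zero in $X_0$. This gives (b) and (d).

If $u\in S_a\setminus L$, there is a monomial of $S^+$ of degree $(D,\omega-a)$ whose product with $u$ is not in $L^+$. Deleting its factors from $X_0$ gives $(*)$. Gorenstein duality gives
\[
\dim(S/L)_\omega=\dim(S^+/L^+)_{(D,0,\dots,0)}=\dim k[X_0]_D=\binom ND,
\]
because $L^+\cap k[X_0]=(X_0)^{D+1}$.

For any $e$, we have $c(f_i)^{\omega_i+1}\subseteq L$. On the other hand, a monomial of degree $\omega$ outside $L$ has a divisor in every degree $a$ with $0\le a\le\omega$. This proves (c) and completes the proof of (a).
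\end{proof}

\section{Primary decomposition}

We return to an arbitrary nonzero commutative ring $R$. Put $P_W=\sum_{i\in W}c(f_i)$.

\begin{thm}\label{main}
For all $r\ge1$ and $e\ge1$,
\begin{equation}\label{dec}
c(f_1\cdots f_r)^e=\bigcap_{\emptyset\ne W\subseteq[r]}L(W,e),
\end{equation}
and none of the $2^r-1$ ideals on the right can be omitted. Each $S/L(W,e)$ is a free $R$-module. If $R$ is a domain, then $L(W,e)$ is $P_W$-primary. If $R$ is a Gorenstein ring, then $L(W,1)$ is a Gorenstein ideal of codimension $d_W+|W|$.
\end{thm}

\begin{proof}
We have $J^e\subseteq c(f_W)^e\subseteq L(W,e)$ for every $W$. Let $K$ be the right side of (\ref{dec}).

{\em Equality over a field.} We may assume that the field is algebraically closed. We prove $K_a\subseteq J^e$ for all $a\in\N^r$ by induction on $r$, the case $r=1$ being trivial.

Suppose that $a$ joins two indices, say $1$ and $2$. Let $W$ be a set that does not separate them. Then $L(W,e)_a=(L'(W,e)S)_a$. This is clear if $1,2\notin W$. If $1,2\in W$, apply Corollary~\ref{level}(b) to the polynomials indexed by $W$ and adjoin the remaining variables. Letting $W$ run through the nonempty sets that do not separate $1$ and $2$, we obtain
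\[
K_a\subseteq\bigcap_W\big(L'(W,e)S\big)_a=\Big(\Big(\bigcap_WL'(W,e)\Big)S\Big)_a=\big(c(hf_3\cdots f_r)^eS\big)_a=(J^e)_a .
\]
The first equality comes from the freeness of $S^{a_1-a_2}$, and the second from the induction hypothesis.

Suppose that $a$ joins no two indices. After renumbering, $a_i>a_{i+1}+d_{i+1}$ for all $i<r$. If $a_r<e$, then $K_a\subseteq(c(f_r)^e)_a=0$. If $a_r\ge e$, then $a_i\ge e+d_{i+1}+\cdots+d_r$ for all $i$, and $S_a\subseteq J^e$ by (\ref{DMr}).

{\em Equality and freeness over any ring.} Take $R=\Z$ and consider the map of finitely generated abelian groups
\[
\theta\colon(S/J^e)_a\longrightarrow\bigoplus_W(S/L(W,e))_a .
\]
By Corollary~\ref{level}(d), each summand on the right has the same dimension after tensoring with any field, so it is free. The map $\theta$ becomes injective after tensoring with any field. The torsion subgroup of the source is a direct summand killed by $\theta$, so it vanishes modulo every prime and is therefore zero. Thus $\theta$ is a map of free groups that is injective modulo every prime, and so it is split injective. Tensoring with $R$ gives (\ref{dec}) and the freeness in general.

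{\em Irredundancy.} Fix $W$. Let $a_i=d_W-d_i+e-1$ for $i\in W$, and $a_i=D+e$ for $i\notin W$. Then $S_a\not\subseteq L(W,e)$ by Corollary~\ref{level}(c) and freeness. Let $U\ne W$ be nonempty. If $U\not\subseteq W$, choose $i\in U\setminus W$; if $U\subsetneq W$, choose any $i\in U$. In both cases $a_i\ge d_U-d_i+e$, so $S_a\subseteq L(U,e)$.

{\em The components.} The ring $S/L(W,e)$ is a free module over $S_W=R[X_i:i\notin W]$. It is the direct sum of $S_W$ and the nilpotent ideal $P_W/L(W,e)$. If $R$ is a domain, an element outside this ideal is the sum of a nonzerodivisor and a nilpotent element, so it is a nonzerodivisor. Hence $L(W,e)$ is $P_W$-primary. Finally, $R\to S/L(W,1)$ is flat, and by Theorem~\ref{gor} its fibers are polynomial rings over Artinian Gorenstein algebras. If $R$ is Gorenstein, so is $S/L(W,1)$, by \cite[Theorem 23.4]{Ma}. The codimension is that of $P_W$, which is generated by $d_W+|W|$ variables.
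\end{proof}

\begin{rem}
The cases $r=2,3$ of (\ref{dec}) with $e=1$ are the decompositions of \cite[Section 4]{CVV}. The Gorenstein property for $r=3$ is the statement left open there. By Corollary~\ref{level}, over a field $S/L(W,e)$ has Cohen--Macaulay type $\binom{d_W+e-1}{d_W}$, so it is Gorenstein only for $e=1$. We have not determined the minimal free resolutions of these ideals.
\end{rem}

\begin{rem}
The restriction to one variable $t$ is necessary. Take $f=x_0+x_1t_1+x_2t_2$ and $g=y_0+y_1t_1+y_2t_2$ over a field of characteristic different from $2$. Modulo $c(fg)$, the product $x_ix_jy_l$ is symmetric in $i,j$ and skew in $j,l$, hence zero; the same holds for $x_iy_jy_l$. So $(c(f)\cap c(g))/c(fg)$ is a $3$-dimensional space killed by all the variables. It embeds in the socle modulo any embedded component of $c(fg)$, and such a component cannot be Gorenstein.
\end{rem}

\section{Content formulas and Sylvester matrices}

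We first identify the functionals on the socle. Let $k$ be algebraically closed, and let $L$, $N$ and $\omega$ be as in Corollary~\ref{level}. Take the polynomials $g_i$ of (\ref{gi}) with $a=\omega$. Let $\Sigma$ be the $D\times N$ matrix whose rows are the coefficient vectors of
\[
t^sg_i,\qquad 1\le i\le r,\quad 0\le s<d_i .
\]
Its maximal minors belong to $\Lambda(\omega;d)=S_\omega^*$.

\begin{lem}\label{syl}
The maximal minors of $\Sigma$ form a basis of $(S/L)_\omega^*$.
\end{lem}

\begin{proof}
Let $V$ be the space of polynomials of degree less than $N$. The term of $L$ indexed by $T$ is $c(f_T)^{N-d_T+1}$. It is zero in degree $\omega$ if $|T|=1$. If $|T|\ge2$ and the $g_i$, $i\in T$, have a common factor of degree $N-d_T+1$, then the $d_T$ corresponding rows lie in a subspace of $V$ of dimension $d_T-1$. By Lemma~\ref{dual}(b), the minors kill $L_\omega$.

There are $\binom ND=\dim(S/L)_\omega$ minors, so it remains to prove their linear independence. Consider the linear map
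\[
\textstyle\bigwedge^{d_i}V\to k[w_1,\dots,w_{d_i}],\qquad p_1\wedge\cdots\wedge p_{d_i}\mapsto\det(p_s(w_u)).
\]
It sends $\xi_i=g_i\wedge tg_i\wedge\cdots\wedge t^{d_i-1}g_i$ to the Vandermonde determinant times $\prod_ug_i(w_u)$. As $g_i$ varies, these images span a space of dimension $\binom N{d_i}$, by Lemma~\ref{dual}(c). So the $\xi_i$ span $\bigwedge^{d_i}V$, and the products $\xi_1\wedge\cdots\wedge\xi_r$ span $\bigwedge^DV$. The minors are the coordinates of these products, so they satisfy no linear relation.
\end{proof}

We shall use the following form of the GM--MDS theorem of coding theory, due to Lovett \cite[Theorem 1.7]{Lo}; the GM--MDS theorem was proved independently by Yildiz and Hassibi \cite{YH}.
\begin{quote}
Let $Z_1,\dots,Z_r$ be finite sets with $|Z_i|=N-d_i$, and suppose that $d_I+|\bigcap_{i\in I}Z_i|\le N$ for all nonempty $I\subseteq[r]$. Let the $u_j$ be indeterminates. Then the $D$ polynomials $t^s\prod_{j\in Z_i}(t-u_j)$, $0\le s<d_i$, are linearly independent over $k(u)$.
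\end{quote}
It is stated in \cite{Lo} for finite fields. This implies it for all fields, since it asserts the nonvanishing of a minor with integer coefficients.

\begin{thm}\label{formulas}
Let $R$ be any nonzero commutative ring, and let $T_1,\dots,T_\ell$ be nonempty subsets of $[r]$, not necessarily distinct. For nonempty $I\subseteq[r]$ let $\nu(I)$ be the number of indices $j$ with $I\subseteq T_j$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $c(f_{T_1})\cdots c(f_{T_\ell})\subseteq c(f_1\cdots f_r)^e$.
\item[\rm(b)] Every nonempty $W\subseteq[r]$ has a nonempty subset $I$ with $\nu(I)\ge d_W-d_I+e$.
\item[\rm(c)] There is a partition of $[r]$ into nonempty blocks $U_1,\dots,U_q$ such that
\[
\nu(U_p)\ge e+d_{U_{p+1}}+\cdots+d_{U_q}\qquad(1\le p\le q).
\]
\end{itemize}
\end{thm}

\begin{proof}
Write $Q=\prod_jc(f_{T_j})$.

(b)$\Rightarrow$(c). Choose $U_1$ by applying (b) to $[r]$, then $U_2$ by applying it to $[r]\setminus U_1$, and so on.

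(c)$\Rightarrow$(a). Each $c(f_{T_j})$ lies in the product of the $c(f_{U_p})$ with $U_p\subseteq T_j$. Hence $Q\subseteq\prod_pc(f_{U_p})^{\nu(U_p)}$. Apply (\ref{DMr}) to the polynomials $f_{U_p}$.

(a)$\Rightarrow$(b). Suppose that (b) fails for $W$. The inclusion (a) survives mapping $R$ to an algebraically closed field $k$ and setting $f_i=1$ for $i\notin W$. So we may assume that $R=k$ and $W=[r]$. Then $\nu(I)\le N-d_I$ for all nonempty $I$, where $N=D+e-1$.

Enlarge each set $\{j:i\in T_j\}$ to a set $Z_i$ of size $N-d_i$, using new indices that belong to no other $Z_{i'}$. For $|I|\ge2$ we have $|\bigcap_{i\in I}Z_i|=\nu(I)$, so the GM--MDS theorem applies. Choose values $u_j\in k$ for which $\Sigma$ has rank $D$ when $g_i=\prod_{j\in Z_i}(t-u_j)$. By Lemma~\ref{syl}, the corresponding value
\[
\prod_i\prod_{j\in Z_i}f_i(u_j)
\]
of $\Phi_\omega$ is not in $L([r],e)$, and hence not in $J^e$. But it is a multiple of $\prod_{j=1}^\ell f_{T_j}(u_j)$, so it lies in $Q$. This contradicts (a).
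\end{proof}

Thus every inclusion of the form (a) follows from the Dedekind--Mertens formula and the inclusion $c(fg)\subseteq c(f)c(g)$. When all the $T_j$ are singletons we obtain the following.

\begin{cor}\label{sharp}
For $a\in\N^r$, the ideal $\prod_ic(f_i)^{a_i}$ lies in $J^e$ if and only if, after a permutation of the indices, $a_i\ge e+d_{i+1}+\cdots+d_r$ for all $i$. In that case it equals $J^e\prod_ic(f_i)^{a_i-e}$.
\end{cor}

\begin{proof}
Here $\nu(I)=0$ for $|I|\ge2$, so the blocks in (c) are singletons. The last assertion holds because $J^e$ is generated in degree $(e,\dots,e)$.
\end{proof}

\begin{rem}
Corollary~\ref{sharp} also follows from Theorem~\ref{main} and Corollary~\ref{level}(c), without the GM--MDS theorem. For $e=1$ and equal exponents, it shows that $\prod_ic(f_i)$ has reduction number $D-\max_id_i$ relative to $J$. For two and three factors this is in \cite[Sections 2 and 5]{CVV}.
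\end{rem}

\subsection*{Binary forms with a common factor}

Read through Lemma~\ref{dual}, the decomposition (\ref{dec}) becomes a statement of elimination theory. Let $k$ be algebraically closed and let $a_1,\dots,a_r\ge e\ge1$. Let $G_i(t)$ be generic polynomials of degrees $a_i$, regarded as binary forms. In the affine space of their coefficients, let $Z$ be the variety of tuples of forms with a common factor of degree $e$. Let $\Syl_N$ be the matrix with $N$ columns whose rows are the coefficient vectors of the $t^sG_i$, $0\le s<N-a_i$.

\begin{thm}\label{elim}
The ideal $I(Z)$ of all polynomials vanishing on $Z$ is generated by the minors of size $N-e+1$ of the matrices $\Syl_N$, $N>e$.
\end{thm}

\begin{proof}
At a point of $Z$ the rows of $\Syl_N$ lie in a space of dimension $N-e$, so the minors vanish.

Conversely, let $F\in I(Z)$ be nonzero and multihomogeneous, of degree $d_i$ in the coefficients of $G_i$. Discarding the forms on which $F$ does not depend, we may assume that all $d_i\ge1$. The substitution $G_i=g_i$ identifies the polynomials of multidegree $d$ with $\Lambda(a;d)=S_a^*$. By Lemma~\ref{dual}(b), $F$ kills $(J^e)_a$. By Theorem~\ref{main}, $F$ is a sum of functionals $F_W$ that kill $L(W,e)_a$. Each $F_W$ is a sum of products of such a functional for the polynomials indexed by $W$ alone and a polynomial in the coefficients of the other forms. So it suffices to treat a functional $F$ that kills $L_a$, where $L=L([r],e)$.

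Let $N=D+e-1$. By $(*)$ in Corollary~\ref{level} and by Lemma~\ref{syl}, $(S/L)_a^*$ is spanned by the functionals
\[
u\longmapsto\varphi\big(u\,\Phi_{\omega-a}(z')\big),
\]
where $\varphi$ is a maximal minor of $\Sigma$ and $z'$ has coordinates in $k$. Such a functional is a maximal minor of the matrix with rows $t^sH_iG_i$, $0\le s<d_i$. Here $H_i=\prod_j(t-z'_{ij})\in k[t]$ has degree $N-d_i-a_i$. These rows are $k$-linear combinations of rows of $\Syl_N$, and the minor has size $D=N-e+1$.
\end{proof}

\begin{rem}
For $e=1$ and $a_1=\cdots=a_r$, this was proved by Conner, Micha{\l}ek, Schindler and Szendr\H{o}i \cite{CMSS}, who left the case of unequal degrees for later work. In their case they show more: the values $N\le2a_1$ suffice, and the minors form a Gr\"obner basis. Our argument gives no explicit bound on $N$.
\end{rem}

\section{Hilbert functions and multiplicities}

Postnikov's {\em mixed Eulerian numbers} $A_c$, indexed by $c\in\N^D$ with $\sum c_s=D$, are normalized mixed volumes of hypersimplices \cite[Section 16]{Po}. We need three facts about them (see \cite{Po,Pe}; all three are recorded in \cite[Section 2]{NT}, with $q=1$).
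\begin{itemize}
\item[(i)] $A_{(1,\dots,1)}=D!$.
\item[(ii)] If $c_s\ge2$, then $2A_c=A_{c'}+A_{c''}$, where $c'$ and $c''$ are obtained by moving one unit from position $s$ to positions $s-1$ and $s+1$. A term is omitted if the new position is outside $[1,D]$.
\item[(iii)] The sum of the $A_{c'}$, over all $c'$ such that $(c',0)$ is a cyclic rotation of $(c,0)$, is $D!$.
\end{itemize}

\begin{thm}\label{hilb}
Let $R$ be a field and $L=L([r],1)$. If $0\le a_i\le D-d_i$ for all $i$, then
\[
\dim(S/L)_a=\frac{A_{c(a)}}{d_1!\cdots d_r!},\qquad\text{where}\quad c(a)_s=\#\{i:a_i<s\le a_i+d_i\}.
\]
The length of $S/L$ is $(D+1)^{r-1}D!/(d_1!\cdots d_r!)$.
\end{thm}

\begin{proof}
We work in Klyachko's algebra
\[
\mathcal K=\Q[\eta_s:s\in\Z]\big/\big(\eta_s(2\eta_s-\eta_{s-1}-\eta_{s+1}):s\in\Z\big).
\]
By (ii), there is a functional $\int$ on $\mathcal K_D$ that sends $\eta_1^{c_1}\cdots\eta_D^{c_D}$ to $A_c$ and kills every monomial involving an index outside $[1,D]$. Put $E(a,m)=\eta_{a+1}\cdots\eta_{a+m}/m!$.

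We claim that if $[a,a+m]$ and $[b,b+n]$ meet, then
\begin{equation}\label{prod}
E(a,m)E(b,n)=\sum_{\substack{p,q\ge0\\p-q=a-b}}\mu(p,q)\,E(a-p,m+n).
\end{equation}
(Products of this kind occur in Peterson Schubert calculus; see \cite{Ho}.) After multiplication by $\eta_{\alpha+1}\cdots\eta_\beta$, the sequence $\eta_\alpha,\dots,\eta_{\beta+1}$ becomes an arithmetic progression. So in a monomial whose support is the interval $[\alpha+1,\beta]$, one copy of a repeated factor can be replaced by a linear combination of $\eta_\alpha$ and $\eta_{\beta+1}$. This enlarges the support.

The left side of (\ref{prod}) has support $[\alpha+1,\beta]$ with $\alpha=\min(a,b)$ and $\beta=\max(a+m,b+n)$. Repeating the replacement writes it as a combination of the $E(\gamma,m+n)$ with $\beta-m-n\le\gamma\le\alpha$. The right side is also such a combination, since only $0\le p\le n$ and $0\le q\le m$ contribute.

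The homomorphism $\mathcal K\to\Q[x]$, $\eta_s\mapsto x+s$, sends these $E(\gamma,m+n)$ to the polynomials $\binom{x+\gamma+m+n}{m+n}$. They are linearly independent, because $\gamma$ takes at most $m+n+1$ consecutive values. So it suffices to check (\ref{prod}) in $\Q[x]$. There it says that the Hilbert polynomial of $M_{a-b}$ is the one given by the basis of Proposition~\ref{two}(a). This proves the claim.

Now compare $\dim(S/L)_a$ with $\int\prod_iE(a_i,d_i)$, for $a\in\Z^r$. Both vanish unless all the intervals $[a_i,a_i+d_i]$ lie in $[0,D]$. They agree for $r=1$ by (i). If $r\ge2$ and the intervals lie in $[0,D]$, then two of them meet. The two quantities then satisfy the same recursion, the first by Theorem~\ref{gor}(b) and (\ref{rec}), and the second by (\ref{prod}). Hence they are equal, which is the first assertion.

For the length, attach to $a\in(\Z/(D+1))^r$ the arcs $\{a_i+1,\dots,a_i+d_i\}$ in $\Z/(D+1)$. They avoid $0$ exactly when the representatives of the $a_i$ in $[0,D]$ satisfy $a_i\le D-d_i$. Simultaneous translation divides $(\Z/(D+1))^r$ into $(D+1)^{r-1}$ orbits. In an orbit, the vectors counting the arcs through each point are the $D+1$ rotations of one vector. They are distinct, since their coordinate sum $D$ is prime to $D+1$, and at least one of them vanishes at $0$. By (iii), each orbit contributes $D!$ to $\sum_aA_{c(a)}$.
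\end{proof}

\begin{rem}
Applied to the polynomials indexed by $W$, the theorem gives the multiplicity $(d_W+1)^{|W|-1}d_W!/\prod_{i\in W}d_i!$ of each $S/L(W,1)$. It also gives the Hilbert function of each $S/L(W,e)$, by adjoining $f_0$ as in the proof of Corollary~\ref{level}. When all $d_i=1$, the nonzero values of the Hilbert function of $S/L$ are exactly the mixed Eulerian numbers. For three linear polynomials, $S/L(f,g,h)$ has length $96$, and its Hilbert function by total degree is $1,6,21,40,21,6,1$.
\end{rem}

\end{document}
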